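\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newtheorem*{thmmain}{Theorem \ref{thm_main}}
\newtheorem*{cormain}{Corollary \ref{cor_main}}
\newtheorem*{thmlip}{Theorem \ref{thm_lip}}
\newtheorem*{thmhol}{Theorem \ref{thm_hol}}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\PLF}{PLF}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof that $\PL_+(I)$ is not a Polish group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen and Kallman proved that the group $\PL_+(I)$ of increasing piecewise linear homeomorphisms of $I=[0,1]$ carries no Polish group topology. We give a short proof which uses only the Baire category theorem and the fact that centralizers are closed. The argument also recovers Mann's extension to all PL manifolds. We add brief proofs of the corresponding theorems for $\Homeo_+^{Lip}(I)$ and $\Diff_+^{1+\epsilon}(I)$.
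\end{abstract}

\maketitle

\section{Introduction}

Many transformation groups come with a group topology which is \textit{Polish}, that is, separable and completely metrizable. Such a topology opens the group to the methods of Baire category and descriptive set theory. When the obvious topology on a group is not Polish, it is therefore natural to ask whether some other one is, or whether the algebra of the group rules this out.

Let $\PL_+(I)$ be the group of increasing homeomorphisms of $I=[0,1]$ which are piecewise linear with finitely many break points. For this group the question was settled by Cohen and Kallman \cite{CK}. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[Cohen--Kallman] \label{thm_main}
The group $\PL_+(I)$ carries no Polish group topology.
\end{thm}

The proof is not special to the interval, and a small change gives the next statement. By a \textit{coordinate cube} in a PL $d$-manifold we mean a closed cube lying in an open subset of $\mathbb{R}^d$ which is identified with part of the manifold by a PL chart.

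\begin{cor} \label{cor_main}
Let $M$ be a PL manifold of dimension $d\geq1$, and let $G$ be a group of PL homeomorphisms of $M$ which contains all those supported in coordinate cubes. Then $G$ carries no Polish group topology.
\end{cor}

This covers the groups $\PL_+(\mathbb{R})$, $\PLF_+(\mathbb{R})$ and $\PL_+(\mathbb{S}^1)$ of \cite[Corollary 1.2]{CK}, as well as the full group $\PL(M)$, for which the result is due to Mann \cite{Mann}.

Two further groups are treated in \cite{CK}. One is the group $\Homeo_+^{Lip}(I)$ of increasing bi-Lipschitz homeomorphisms of $I$. The other, for $0<\epsilon<1$, is the group $\Diff_+^{1+\epsilon}(I)$ of increasing $C^1$-diffeomorphisms of $I$ with $\epsilon$-H\"older derivative. With one more lemma we obtain short proofs for these as well.

\begin{thm}[Cohen--Kallman] \label{thm_lip}
The group $\Homeo_+^{Lip}(I)$ carries no Polish group topology.
\end{thm}

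\begin{thm}[Cohen--Kallman] \label{thm_hol}
The group $\Diff_+^{1+\epsilon}(I)$ carries no Polish group topology.
\end{thm}

Let us compare our method with earlier ones. Examples of groups with no Polish topology go back to Dudley \cite{Dudley}; see also Rosendal \cite{Rosendal} and Ibarluc\'ia and Melleray \cite{IM}. We know of two previous proofs of Theorem \ref{thm_main}. The original one shows, following Kallman \cite{Kallman} and Hayes \cite{Hayes}, that a Polish group topology would refine the compact-open topology. It then applies the theorems of Lusin--Souslin and Pettis to the sets of maps with at most $n$ break points, and concludes with a second category argument in an auxiliary topology. The proof of Mann \cite{Mann} shows, by successive perturbations along a reduced word, that in a Polish group topology the generic pair of elements would generate a free group. This contradicts the theorem of Brin and Squier \cite{BS} that $\PL_+(I)$ has no nonabelian free subgroup.

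We avoid all of these steps by passing to a suitable subgroup. Take a sequence of intervals converging to $0$, with gaps between them, and let $H$ consist of the maps which fix these intervals pointwise. Then $H$ is a centralizer, so it is closed. Its elements are linear near $0$, hence equal to the identity near $0$. This makes $H$ a countable union of closed subgroups of uncountable index, which a Polish group cannot be.

Our contribution is this choice of subgroup; the lemmas we use are known, and we prove them in full. The use of commutation to detect supports comes from \cite{Kallman}. In particular, pointwise stabilizers are recognized as centralizers in \cite[Lemma 2.1 and the proof of Corollary 1.2]{CK}, where this serves to transfer the finished theorem to the line and the circle. Separability is played against an uncountable supply of maps with small support in \cite{Mann}. Finally, $H$ is a direct sum of infinitely many copies of $\PL_+(I)$, and the failure of such a sum to be Polish also follows from the general results of Paolini and Shelah \cite{PS} on graph products, which we do not need.

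Section 2 contains two short lemmas, and Section 3 the proofs of Theorem \ref{thm_main} and Corollary \ref{cor_main}. Theorems \ref{thm_lip} and \ref{thm_hol} are proved in Section 4, which plays no part in the main argument.

\section{Lemmas and Notation}

The \textit{support} of a homeomorphism $f$ is the set $\supp(f)=\{x:f(x)\neq x\}$. Maps with disjoint supports commute, and $\supp(fgf^{-1})=f(\supp(g))$. A group $G$ of homeomorphisms of a space $X$ is \textit{micro-supported} if every nonempty open subset of $X$ contains the support of a non-identity element of $G$. For $U\subseteq X$, we write $\Fix(U)$ for the subgroup of $G$ which fixes $U$ pointwise.

For an open interval $J\subseteq I$ and $0<t<1$, put
\[
g_{J,t}(x)=x+t\dist(x,\mathbb{R}\setminus J).
\]
This map has slopes $1+t$ and $1-t$ on the two halves of $J$ and is the identity elsewhere. So it lies in $\PL_+(I)$ and has support $J$. In particular $\PL_+(I)$ is micro-supported.

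\begin{lemma} \label{lemma_fix}
Let $G$ be a micro-supported group of homeomorphisms of a Hausdorff space $X$, and let $U\subseteq X$ be open. Then $\Fix(U)$ is closed in every Hausdorff group topology on $G$.
\end{lemma}

\begin{proof}
Let $S=\{g\in G:\supp(g)\subseteq U\}$. Elements of $\Fix(U)$ commute with elements of $S$, since their supports are disjoint. Conversely, if $f\in G$ moves a point of $U$, then this point has an open neighborhood $V\subseteq U$ disjoint from $f(V)$. Choose a non-identity $g\in S$ supported in $V$. Then $fgf^{-1}$ is supported in $f(V)$, so $fgf^{-1}\neq g$. Hence $\Fix(U)=\bigcap_{g\in S}\{f\in G:fg=gf\}$, which is closed.
\end{proof}

\begin{lemma} \label{lemma_baire}
A Polish group is not a countable union of closed sets each of which has uncountably many pairwise disjoint (left or right) translates.
\end{lemma}

\begin{proof}
By the Baire category theorem one of the sets would have nonempty interior, and so would its translates. But in a separable space every family of pairwise disjoint nonempty open sets is countable.
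\end{proof}

\section{Proof of Theorem \ref{thm_main}}

\begin{thmmain}
The group $\PL_+(I)$ carries no Polish group topology.
\end{thmmain}

\begin{proof}
Suppose it carries one. Let $J_k=(\frac1{k+1},\frac1k)$ and $U=J_2\cup J_4\cup J_6\cup\cdots$, and set
\[
H=\Fix(U),\qquad H_n=\Fix\bigl(U\cup(0,\tfrac1n)\bigr)\quad(n\geq1).
\]
By Lemma \ref{lemma_fix}, $H$ is closed, hence a Polish group, and each $H_n$ is a closed subgroup of $H$.

Every $h\in H$ has the form $h(x)=\lambda x$ on some interval $(0,\frac1n)$. This interval meets $U$, so $\lambda=1$. Thus $H=\bigcup_n H_n$.

Given $n$, choose an odd $k\geq n$, so that $J_k\subseteq(0,\frac1n)\setminus U$. The maps $g_{J_k,t}$ $(0<t<1)$ lie in $H$, and no two of them agree on $J_k$. Every element of the coset $g_{J_k,t}H_n$ agrees with $g_{J_k,t}$ on $J_k$, so these uncountably many cosets are pairwise disjoint. This contradicts Lemma \ref{lemma_baire} for $H$.
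\end{proof}

To treat other manifolds we replace the gaps by small cubes.

\begin{cormain}
Let $M$ be a PL manifold of dimension $d\geq1$, and let $G$ be a group of PL homeomorphisms of $M$ which contains all those supported in coordinate cubes. Then $G$ carries no Polish group topology.
\end{cormain}

\begin{proof}
Fix a unit vector $v\in\mathbb{R}^d$. For an open cube $Q\subseteq\mathbb{R}^d$ and $0<t<1$, the map $g_{Q,t}(x)=x+t\dist(x,\mathbb{R}^d\setminus Q)\,v$ is piecewise linear with support $Q$. It is a homeomorphism, being the identity plus a contraction. When $\overline{Q}$ is a coordinate cube we regard $g_{Q,t}$ as an element of $G$. Thus $G$ is micro-supported.

Suppose $G$ is Polish, and work in a chart containing $[0,1]^d$. Let $Q_n=(\frac1{2n+1},\frac1{2n})^d$ for $n\geq 1$, let $K$ be the compact set $\{0\}\cup\bigcup_n\overline{Q_n}$, and put
\[
H=\Fix(M\setminus K),\qquad H_n=H\cap\Fix(Q_n).
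\]
These subgroups are closed by Lemma \ref{lemma_fix}. For each $n$, the cosets $g_{Q_n,t}H_n$ $(0<t<1)$ lie in $H$ and are pairwise disjoint.

Each $h\in H$ maps $[0,1]^d$ onto itself and is affine on the simplices of some finite triangulation of this cube. If a simplex is not contained in $K$, then $h$ is the identity on a nonempty relatively open part of it, hence on all of it. If a simplex is contained in $K$, then by connectedness it meets at most one $Q_n$. So $h$ is the identity on all but finitely many $Q_n$. Hence $H=\bigcup_nH_n$, contradicting Lemma \ref{lemma_baire}.
\end{proof}

\section{Related Results}

Lipschitz and H\"older maps need not be linear near $0$, so here we apply Lemma \ref{lemma_baire} to the whole group. As in \cite{CK}, we cover the group by sets on which the relevant constant is bounded. In place of the diagonal constructions used there, we translate these sets by maps with a single singular point. To see that the sets are closed we need the following fact, due to Kallman \cite{Kallman} and Hayes \cite{Hayes}.

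\begin{lemma} \label{lemma_eval}
Let $G$ be a micro-supported group of increasing homeomorphisms of $I$, with a Hausdorff group topology. Then for each $x\in I$ the map $f\mapsto f(x)$ is continuous on $G$.
\end{lemma}

\begin{proof}
Let $y\in I$. We claim that $f(x)\leq y$ if and only if $fgf^{-1}\in\Fix((y,1))$ for all $g\in G$ supported in $(0,x)$. The forward implication holds because $fgf^{-1}$ is supported in $(0,f(x))$. If instead $f(x)>y$, then any non-identity $g$ supported in $(f^{-1}(y),x)$ violates the condition. By the claim and Lemma \ref{lemma_fix}, the set $\{f:f(x)\leq y\}$ is closed. By symmetry so is $\{f:f(x)\geq y\}$, and continuity follows.
\end{proof}

Both groups below contain all increasing $C^\infty$-diffeomorphisms of $I$, so they are micro-supported.

\begin{thmlip}
The group $\Homeo_+^{Lip}(I)$ carries no Polish group topology.
\end{thmlip}

\begin{proof}
Suppose it carries one. For $n\geq1$, let $B_n$ consist of those $f$ in the group with
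\[
\tfrac1n|x-y|\leq|f(x)-f(y)|\leq n|x-y|\qquad\text{for all }x,y\in I.
\]
These sets cover the group, and they are closed by Lemma \ref{lemma_eval}.

Fix $n$. For $0<s<1$, let $g_s\in\PL_+(I)$ have its only break point at $s$, with right slope equal to $n^4+1$ times the left slope. If $s\neq t$, then the two slopes of $g_sg_t^{-1}$ at $g_t(s)$ also have ratio $n^4+1$, so they do not both lie in $[n^{-2},n^2]$. Hence $g_sg_t^{-1}\notin B_{n^2}$. Since $B_n^{-1}B_n\subseteq B_{n^2}$, the translates $B_ng_s$ are pairwise disjoint. This contradicts Lemma \ref{lemma_baire}.
\end{proof}

\begin{thmhol}
The group $\Diff_+^{1+\epsilon}(I)$ carries no Polish group topology.
\end{thmhol}

\begin{proof}
Suppose it carries one. For $n\geq1$, let $B_n$ consist of those $f$ in the group with
\[
|\log f'(x)-\log f'(y)|\leq n|x-y|^\epsilon\qquad\text{for all }x,y\in I.
\]
These sets cover the group, since each $f'$ is H\"older and bounded away from $0$. Moreover $f\in B_n$ if and only if
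\[
f(x+u)-f(x)\leq e^{n|x-y|^\epsilon}\bigl(f(y+u)-f(y)\bigr)
\]
for all $0<u<1$ and $x,y\in[0,1-u]$. For one direction, integrate the inequality $f'(x+w)\leq e^{n|x-y|^\epsilon}f'(y+w)$ over $0\leq w\leq u$. For the other, divide by $u$, let $u\to0$, and use the continuity of $f'$ at $1$. So $B_n$ is closed by Lemma \ref{lemma_eval}.

Fix $n$. For $0<s<1$, define $g_s\in\Diff_+^{1+\epsilon}(I)$ by $g_s(0)=0$ and
\[
g_s'(x)=\frac{1+9n|x-s|^\epsilon}{c_s},\qquad c_s=\int_0^1\bigl(1+9n|w-s|^\epsilon\bigr)\,dw.
\]
Since $\int_0^1|w-s|^\epsilon\,dw\geq\int_0^1|w-s|\,dw\geq\frac14$, we have $c_s\geq1+\frac{9n}4$, and so $g_s'\leq4$.

Suppose that $fg_s=hg_t$ with $f,h\in B_n$ and $s\neq t$, and put $\varphi=\log g_s'-\log g_t'$. The chain rule gives $\varphi=(\log h')\circ g_t-(\log f')\circ g_s$, whence
\[
|\varphi(x)-\varphi(s)|\leq2n(4|x-s|)^\epsilon\leq8n|x-s|^\epsilon.
\]
On the other hand $\log g_t'$ is smooth near $s$ and $\epsilon<1$, so as $x\to s$,
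\[
\frac{\varphi(x)-\varphi(s)}{|x-s|^\epsilon}=\frac{\log(1+9n|x-s|^\epsilon)+O(|x-s|)}{|x-s|^\epsilon}\longrightarrow9n.
\]
The last two displays are incompatible. Thus the translates $B_ng_s$ are pairwise disjoint, contradicting Lemma \ref{lemma_baire}.
\end{proof}

\end{document}
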